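\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radial graphs of prescribed curvature]
{Radial graphs of prescribed curvature and boundary: sharp conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53C42, 35J60}

\begin{abstract}
We solve the Dirichlet problem for radial graphs of prescribed curvature for every concave, homogeneous, elliptic curvature function. We assume an admissible subsolution, a monotonicity condition on the data, and a pointwise condition on the domain that is weaker than mean convexity. The subsolution need not be convex anywhere, and the domain need not lie in a hemisphere. For the inward normal, the condition on the domain is necessary and the monotonicity cannot be dropped: a counterexample disproves an existence theorem of Cruz for constant $H_r$, $2\le r<n$, as it is stated. We nevertheless prove that the boundary of every mean convex domain of $\Sph^n$ spans a radial graph of constant scalar curvature $R$ for each $0<R<n(n-1)$.
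\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

We consider the problem of spanning a closed submanifold $\Lambda\subset\R^{n+1}$ of codimension two, $n\ge2$, by a hypersurface $\Sigma$ whose principal curvatures satisfy $f(\kappa)=\psi$. In this paper $\Lambda$ lies over the boundary of a spherical domain, and $\Sigma$ is sought as a radial graph. The model curvature functions are $f=H_r^{1/r}$, where $H_r$ is the normalized $r$-th elementary symmetric function.

Serrin \cite{Se} treated the mean curvature of vertical and radial graphs. For vertical graphs, the fully nonlinear theory goes back to Caffarelli, Nirenberg and Spruck \cite{CNS5}, for constant boundary values. General boundary values were handled by Ivochkina \cite{Iv} for $H_r$, and by Ivochkina, Lin and Trudinger \cite{ILT} for the quotients $H_r/H_l$. Lira and Cruz \cite{LC} considered a wider class of functions, subject to conditions such as $f_1\cdots f_n\ge c_0$. They require either Serrin's condition, or a mean convex domain and a subsolution that is strictly convex near the boundary. For locally convex hypersurfaces there is a well developed theory, starting with Guan and Spruck \cite{GS1}; see \cite{GS2,Su,Sui}.

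The closest work on nonconvex radial graphs is that of Cruz \cite{Cr}. Theorem 1.1 there asserts that $H_r=\psi(x)$, $r\ge2$, is solvable for the inward normal under three hypotheses: the closure of the domain lies in an open hemisphere, its boundary is mean convex, and there is a strict subsolution that is strictly convex near the boundary. A similar assertion for constant mean curvature is made in \cite[Theorem 1.2]{CCO}. (We refer to the arXiv versions of both papers.) We show that these assertions fail when $r<n$, because a monotonicity condition is missing. Under that condition, we remove the hemisphere and convexity hypotheses, replace mean convexity by an optimal condition, and allow all the standard curvature functions.

Here is the precise setting. Let $\Gamma\subsetneq\R^n$ be an open, convex, symmetric cone with vertex at the origin, containing the positive cone. Let $f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ be symmetric, concave and homogeneous of degree one, with
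\begin{equation}
\label{structure}
f>0,\ \ f_i=\frac{\partial f}{\partial\kappa_i}>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma,\qquad f(1,\dots,1)=1.
\end{equation}
Nothing else is assumed about $f$. Examples are $H_r^{1/r}$ and $(H_r/H_l)^{1/(r-l)}$, $l<r$, on the cone $\Gamma_r=\{H_1>0,\dots,H_r>0\}$.

Let $\Omega\subset\Sph^n$ be a smooth domain with nonempty boundary. A radial graph $\Sigma$ is given by $X=\rho(x)x$, with $\rho>0$ on $\bar\Omega$. We orient it by the \emph{inward} unit normal $N$, for which $\ip{X}{N}<0$, or by the \emph{outward} one, and we put $\sigma=1$ or $\sigma=-1$ accordingly. Spheres centered at the origin have positive curvature for the inward normal. The graph is \emph{admissible} if $\kappa\in\Gamma$ at every point. Given smooth positive functions $\phi$ on $\partial\Omega$ and $\psi$ on $\{\rho x:\rho>0,\ x\in\bar\Omega\}$, we study
\begin{equation}
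\label{problem}
f(\kappa)=\psi(X)\ \text{ on }\Sigma,\qquad \rho=\phi\ \text{ on }\partial\Omega .
\end{equation}
A \emph{subsolution} is an admissible radial graph $\bar\Sigma$, given by $\bar\rho\in C^\infty(\bar\Omega)$, with $f(\kappa)\ge\psi$ on $\bar\Sigma$ and $\bar\rho=\phi$ on $\partial\Omega$. It is \emph{strict} if $f(\kappa)>\psi$.

Let $\kappa'=(\kappa'_1,\dots,\kappa'_{n-1})$ be the principal curvatures of $\partial\Omega$ in $\Sph^n$ for the normal pointing into $\Omega$. Our two conditions are
\begin{gather}
\label{B}
(-\kappa',0)\notin\Gamma\quad\text{at every point of }\partial\Omega,\\
\label{M}
\sigma\,\frac{\partial}{\partial\rho}\big(\rho\,\psi(\rho x)\big)\le0 .
\end{gather}
Every mean convex domain ($\sum\kappa'_\alpha\ge0$) satisfies \eqref{B}. For $\Gamma=\Gamma_r$ and $r<n$, condition \eqref{B} only excludes points where the complement of $\Omega$ is strictly $r$-convex. For $r=n$ it always holds. Our main result is the following.

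\begin{theorem}
\label{main}
Assume \eqref{B} and \eqref{M}. If \eqref{problem} has a subsolution, then it has a unique admissible solution, and this solution is smooth on $\bar\Omega$.
\end{theorem}

For the outward normal, \eqref{M} holds for every $\psi=\psi(x)$, so constant curvature is included. For the inward normal, \eqref{M} is the condition used for closed hypersurfaces in \cite{CNS4}, and $\psi=c\rho^{-t}$ satisfies it exactly when $t\ge1$. In this case neither hypothesis can be omitted.

\begin{theorem}
\label{sharp}
Let $\sigma=1$.
\begin{enumerate}
\item[(a)] If $\Omega$ violates \eqref{B}, there are $\phi$ and $c>0$ such that \eqref{problem}, with $\psi=c/\rho$, has a strictly convex strict subsolution but no admissible solution in $C^2(\bar\Omega)$.
\item[(b)] Let $f=H_r^{1/r}$, $1\le r<n$, and let $0\le t<1$. There are a strictly convex domain $\Omega$ with closure in an open hemisphere, a function $\phi$ and a constant $c>0$ with the following property. Problem \eqref{problem}, with $\psi=c\rho^{-t}$, has a strictly convex strict subsolution, but no $\rho\in C^\infty(\Omega)\cap C^0(\bar\Omega)$, admissible or not, satisfies $H_r=\psi^r$ and $\rho|_{\partial\Omega}=\phi$.
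\end{enumerate}
\end{theorem}

Part (b) with $t=0$ contradicts the assertions of \cite{Cr,CCO} quoted above. Both proofs use \eqref{M} for the interior gradient estimate along a homotopy whose last member does not satisfy it. Constant curvature for the inward normal therefore needs a separate argument, which we give in two cases.

\begin{theorem}
\label{constant}
Let $\sigma=1$.
\begin{enumerate}
\item[(a)] Let $\Omega$ be any mean convex domain, $1\le r\le n$ and $0<c<1$. Then $\partial\Omega$ bounds a smooth $\Gamma_r$-admissible radial graph over $\Omega$ with $H_r=c^r$.
\item[(b)] Suppose that $(-\kappa',0)\notin\bar\Gamma$ on $\partial\Omega$, or that $\Omega$ is mean convex with closure in an open hemisphere. If some smooth admissible radial graph has boundary values $\phi$, then \eqref{problem} has a smooth admissible solution for every smooth $\psi=\psi(x)>0$ with sufficiently small $C^1$ norm.
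\end{enumerate}
\end{theorem}

With $r=2$, part (a) produces every scalar curvature $0<R<n(n-1)$. Thus Corollary 1.2 of \cite{Cr} is true, even without the hemisphere hypothesis. We do not decide whether, under the hypotheses of \cite[Theorem 1.1]{Cr}, there is always a smooth solution that is allowed not to be a radial graph.

The main analytic step is a boundary estimate that uses neither \eqref{B} nor \eqref{M}.

\begin{theorem}
\label{boundary}
Let $\bar\rho$ be a subsolution of \eqref{problem}, and let $\rho\in C^3(\Omega)\cap C^2(\bar\Omega)$ be an admissible solution with $\sigma(\bar\rho-\rho)\ge0$. Then $|\nabla^2\rho|\le C$ on $\partial\Omega$. The constant depends only on $f$, $\Omega$, $\bar\rho$, $\|\log\rho\|_{C^1(\bar\Omega)}$, and the $C^2$ norm and a positive lower bound of $\psi$ near $\Sigma$.
\end{theorem}

This extends \cite[Theorem 1.3]{Cr}, which concerns $H_r$ and a subsolution that is strictly convex near the boundary. The proof is local and also applies to vertical graphs. It uses the infinitesimal rotations of \cite{CNS5}, Ivochkina's quadratic term \cite{Iv} and Trudinger's method for the double normal derivative \cite{Tr}. The new point is that Ivochkina's algebraic inequality for $H_r$ is replaced by a weak inequality valid for every $f$ (Lemma \ref{algebra}). The loss is recovered by tilting the test function so that a large negative curvature appears at its maximum, as in Korevaar's gradient estimate \cite{Ko}.

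Section \ref{section2} collects the basic formulas. Section \ref{section3} contains the a priori estimates and the proof of Theorem \ref{boundary}. The existence theorems are proved in Section \ref{section4}, and Theorem \ref{sharp} in Section \ref{section5}.

\section{Preliminaries}
\label{section2}

A symmetric matrix $A$ is admissible if its eigenvalues $\lambda(A)$ lie in $\Gamma$. We then put $F(A)=f(\lambda(A))$, and we extend $F$ continuously by zero to the other matrices. On the convex cone of admissible matrices, $F$ is smooth, concave and increasing \cite{CNS3}. Write $F^{ij}=\partial F/\partial A_{ij}$, $\cF=\sum f_i$ and $Q=\sum f_i\kappa_i^2$. Concavity, symmetry and homogeneity give, for admissible $A$ and $A'$,
\begin{equation}
\label{basic}
F^{ij}(A)A'_{ij}\ge F(A'),\qquad \sum f_i\kappa_i=f,\qquad \cF\ge1,\qquad f\le H_1,
\end{equation}
and $f_i\ge f_j$ whenever $\kappa_i\le\kappa_j$. If the matrix $A$ is split into diagonal blocks $A_1$, $A_2$ and off-diagonal blocks, then
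\begin{equation}
\label{block}
F(A_1\oplus A_2)\ge F(A),
\end{equation}
because $A_1\oplus A_2$ is the average of two matrices conjugate to $A$.

\begin{lemma}
\label{algebra}
Given $\psi_1>0$, there is a bounded nondecreasing function $\zeta\ge0$ on $(0,\infty)$, with $\zeta(0+)=0$, such that
\[
f_j\kappa_j\le\zeta(s/\kappa_j)\,s\,\cF,\qquad s=1+\max\{0,-\kappa_1,\dots,-\kappa_n\},
\]
whenever $\kappa\in\Gamma$, $f(\kappa)\le\psi_1$ and $\kappa_j>0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $f_j\kappa_j\le(1+\psi_1)s\cF$. It remains to show that $f_j\kappa_j/(s\cF)\to0$ uniformly as $\kappa_j/s\to\infty$. If not, dividing $\kappa$ by $s$ gives $\epsilon>0$ and a sequence $\lambda^m\in\Gamma$ with
\[
\lambda^m_i\ge-1,\qquad \lambda_j^m\to\infty,\qquad f(\lambda^m)\le\psi_1,\qquad f_j(\lambda^m)\lambda^m_j\ge\epsilon\cF(\lambda^m).
\]
We may assume that $f(\lambda^m)$ converges and that each $\lambda_i^m$ converges in $[-1,\infty]$. Choose $l$ large and then $m$ larger, so that
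\[
f(\lambda^m)-f(\lambda^l)\le\epsilon/8,\qquad \lambda^l_i-\lambda^m_i\le\epsilon/8\ \text{ for all } i,\qquad \lambda^l_j\le\lambda^m_j/2 .
\]
Concavity at $\lambda^m$ gives
$-\frac\epsilon8\le\sum f_i(\lambda^l_i-\lambda^m_i)\le\frac\epsilon8\cF-\frac12f_j\lambda^m_j$.
Since $\cF\ge1$, we obtain $f_j\lambda_j^m\le\epsilon\cF/2$, a contradiction.
\end{proof}

Let $\nabla$ be the connection of $\Sph^n$, and set
\[
v=-\sigma\log\rho,\qquad \uv=-\sigma\log\bar\rho,\qquad w=\sqrt{1+|\nabla v|^2}.
\]
The normal $N$ points to the side where $v$ increases. The principal curvatures of $\Sigma$ are the eigenvalues of $A[v]/\rho$, where
\[
A[v]=\frac1w\big(\sigma I+\gamma\,\nabla^2v\,\gamma\big),\qquad \gamma=I-\frac{\nabla v\otimes\nabla v}{w(1+w)}
\]
(see \cite{CNS4,Cr}). Thus \eqref{problem} becomes
\begin{equation}
\label{pde}
G[v]:=F(A[v])=\Psi(x,v)\ \text{ in }\Omega,\qquad v=\uv\ \text{ on }\partial\Omega,
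\end{equation}
with $\Psi=\rho\,\psi(\rho x)$. The operator $G$ involves only the derivatives of $v$, and \eqref{M} says that $\Psi_v\ge0$.

\begin{lemma}
\label{comparison}
Assume \eqref{M}. Let $u,v\in C^2(\Omega)\cap C^0(\bar\Omega)$ be admissible in $\Omega$, with $G[u]\ge\Psi(x,u)$ and $G[v]\le\Psi(x,v)$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{lemma}

\begin{proof}
At a positive maximum of $u-v$ the gradients agree. Near such a point, all convex combinations of $u$ and $v$ are therefore admissible, and $G[u]\ge G[v]$. By the strong maximum principle $u-v$ is constant there. The set of maximum points is then open and closed in $\Omega$, which contradicts the boundary condition.
\end{proof}

Now let $\Sigma$ be an admissible solution, with second fundamental form $h$. Subscripts on functions denote covariant derivatives along $\Sigma$ in an orthonormal frame $e_1,\dots,e_n$ of principal directions. We write $D$ for the Euclidean derivative, $\top$ for the tangential part, and $Lu=F^{ij}(h)u_{ij}$. From $X_{ij}=h_{ij}N$, $N_i=-\kappa_ie_i$ and the Codazzi equations,
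\begin{equation}
\label{LX}
LX=\psi N,\qquad LN=-(D\psi)^\top-QN .
\end{equation}
The support function $p=-\sigma\ip XN=\rho/w$ satisfies $p_i=\sigma\kappa_i\ip X{e_i}$ and
\begin{equation}
\label{Lp}
Lp=\sigma\big(\psi+\ip{X^\top}{D\psi}\big)-Qp,\qquad L(\rho^2/2)=\cF-\sigma\psi p .
\end{equation}
If $K$ is a Killing field of $\R^{n+1}$, then $DK$ is skew, and \eqref{LX} gives
$L\ip KN=-\ip K{(D\psi)^\top}-Q\ip KN$.
Let $E$ be a constant unit vector with $b=\ip EN>0$, and put $Z=\ip KN/b$. The vector $Y=K-ZE$ is tangent to $\Sigma$, and
\begin{equation}
\label{quotient}
\begin{split}
LZ+2\sum f_i(\log b)_iZ_i&=-b^{-1}\ip Y{D\psi},\\
bZ_i=-\kappa_i\ip Y{e_i}+\ip{D_{e_i}K}N,&\qquad b_i=-\kappa_i\ip E{e_i}.
\end{split}
\end{equation}

\section{A priori estimates}
\label{section3}

In this section $v\in C^3(\Omega)\cap C^2(\bar\Omega)$ is an admissible solution of \eqref{pde}, $\uv$ is a subsolution, and $v\ge\uv$. We begin with the height and the gradient. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$.

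\begin{lemma}
\label{height}
Assume \eqref{B} and $\Psi(x,v(x))\ge c_0>0$. Then $v\le\uv+Md$, where $M$ depends only on $f$, $\Omega$, $\uv$ and $c_0$. If $(-\kappa',0)\notin\bar\Gamma$ on $\partial\Omega$, then $M$ is independent of $c_0$.
\end{lemma}

\begin{proof}
The function $(v-\uv)/d$ extends continuously to $\bar\Omega$. Let $M$ be its maximum, attained at $x$, and let $y\in\partial\Omega$ be a point nearest to $x$. Let $\mathcal R$ be the plane rotation of angle $d(x)$ that carries $y$ to $x$ along a minimizing geodesic. It moves no point by more than $d(x)$. Hence $\tilde d=d(x)+d\circ\mathcal R^{-1}$ satisfies $\tilde d\ge d$, with equality at $x$. Moreover, $\tilde d$ is smooth near $x$, and $\nabla^2\tilde d(x)=\diag(-\kappa'(y),0)$ in a frame whose last vector is $\nabla\tilde d$.

The function $v-\uv-M\tilde d$ is nonpositive on $\bar\Omega$, and it vanishes at $x$ together with its gradient. Its Hessian at $x$ is therefore nonpositive, also when $x\in\partial\Omega$. For large $M$ we have $w=M+O(1)$ and $\gamma=I-\nabla\tilde d\otimes\nabla\tilde d+O(1/M)$ at $x$. Consequently
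\[
A[v](x)\le\diag(-\kappa'(y),0)+CM^{-1}I .
\]
By \eqref{B}, the value of $F$ on the right side tends to zero as $M\to\infty$, uniformly in $y$. This value is at least $c_0$, so $M$ is bounded. Under the stronger hypothesis, the right side is not admissible for large $M$.
\end{proof}

\begin{lemma}
\label{gradient}
Assume \eqref{M}. Then $\sup_\Omega|\nabla v|$ is bounded in terms of $\sup_{\partial\Omega}|\nabla v|$, $\sup|v|$ and $\sup_\Sigma(\psi+|D\psi|)$.
\end{lemma}

\begin{proof}
We have $\psi+\ip{X^\top}{D\psi}=\partial_\rho(\rho\psi)+\sigma p\ip{D\psi}N$. Thus \eqref{Lp} and \eqref{M} give $L\log p\le|D\psi|$. Let $k=1+2\sup|D\psi|$. At an interior minimum of $\log p-k\rho^2/2$ we get $0\le|D\psi|-k(1-\psi p)$, and hence $\psi p\ge1/2$. So $p=\rho/w$ is bounded below, whether the minimum is attained in the interior or on the boundary.
\end{proof}

We turn to the proof of Theorem \ref{boundary}. A constant is \emph{uniform} if it depends only on the quantities listed there, and $c$, $C$ denote positive uniform constants.

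Let $\II$ be the vector-valued second fundamental form of $\Lambda=\partial\Sigma$ in $\R^{n+1}$. For a normal vector $\nu$, put $\II_\nu=\ip\II\nu$. The restriction of $h$ to $T\Lambda$ is $\II_N$, which is bounded. Let $\eta$ and $\bar\eta$ be the inward unit conormals of $\Sigma$ and $\bar\Sigma$, and let $\bar N$ be the normal of $\bar\Sigma$. In the normal planes of $\Lambda$, set
\[
\eta(\theta)=\cos\theta\,\bar\eta+\sin\theta\,\bar N,\qquad \nu(\theta)=\cos\theta\,\bar N-\sin\theta\,\bar\eta .
\]
The hypersurface $\Sigma$ lies in the region $\mathcal W=\{\rho x: x\in\bar\Omega,\ -\sigma\log\rho\ge\uv(x)\}$. This region is bounded by $\bar\Sigma$ and by the cone over $\partial\Omega$, which meet transversally along $\Lambda$. Hence, for a small uniform $\omega>0$, the directions normal to $\Lambda$ that point into $\mathcal W$ are among the $\eta(\theta)$ with $0\le\theta\le\pi-4\omega$. In particular, $\eta=\eta(\theta)$ and $N=\nu(\theta)$ for such a $\theta$.

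Apply \eqref{block} to the second fundamental form of $\bar\Sigma$, and use $f_i>0$ and compactness. After decreasing $\omega$, we find uniform constants $\mu>0$ and $R\ge|\II|$ such that
\begin{equation}
\label{room}
F\big((\II_{\nu(\theta)}-5\mu I)\oplus R\big)\ge\psi+\mu\quad\text{on }\Lambda,\qquad |\theta|\le2\omega .
\end{equation}

Fix $X_0\in\Lambda$ and an orthonormal basis $\tau_1,\dots,\tau_{n-1}$ of $T_{X_0}\Lambda$. Write $\xi=X-X_0=(x',z)$, with $x'$ tangent and $z$ normal to $\Lambda$ at $X_0$. Locally $\Lambda$ is a graph $z=z_\Lambda(x')=\frac12\II(x',x')+O(|x'|^3)$. Let $\Sigma_\varrho=\Sigma\cap\{|\xi|\le\varrho\}$. We use the constant vectors $\nu_*=\nu(-2\omega)$ and $E=\nu(\frac\pi2-\omega)$, taken at $X_0$. For $0\le\theta\le\pi-4\omega$ they satisfy
\begin{equation}
\label{angles}
\ip{\nu_*}{\eta(\theta)}\ge\sin2\omega,\qquad \ip E{\nu(\theta)}\ge\sin\omega,\qquad \ip E{\nu_*}=-\sin\omega .
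\end{equation}

\begin{lemma}
\label{barrier}
For a uniform $\varrho_0>0$, the polynomial
\[
V=\ip{\nu_*}z-\tfrac12\II_{\nu_*}(x',x')+2\mu|x'|^2-\tfrac12(R+\mu)|z|^2
\]
satisfies $V\ge\mu|\xi|^2$ and $LV\le-\mu\cF$ on $\Sigma_{\varrho_0}$.
\end{lemma}

\begin{proof}
Put $\hat z=z-z_\Lambda(x')$. Near $X_0$, the region $\mathcal W$ is defined by two inequalities $g_1,g_2\ge0$, where the $g_k$ vanish on $\Lambda$ and have independent gradients. Since $g_k=\ip{Dg_k(X_0)}{\hat z}+O(|\xi||\hat z|)$, on $\mathcal W$ the vector $\hat z$ lies within $C|\xi||\hat z|$ of the tangent wedge of $\mathcal W$ at $X_0$. By \eqref{angles}, $\ip{\nu_*}{\hat z}\ge c|\hat z|$ for small $|\xi|$. Thus
\[
V\ge c|\hat z|+2\mu|x'|^2-C|x'|^3-C|\hat z|^2\ge\mu|\xi|^2 .
\]

Next, $-D^2V-\mu I=(\II_{\nu_*}-5\mu I)\oplus R\oplus R$. By Cauchy's interlacing theorem, the ordered eigenvalues of the restriction of this form to any hyperplane are at least those of $(\II_{\nu_*}-5\mu I)\oplus R$. Using \eqref{basic}, \eqref{LX} and \eqref{room}, we find
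\[
LV=\sum f_iD^2V(e_i,e_i)+\psi\ip{DV}N\le-\mu\cF-\psi(X_0)-\mu+\psi(X)|DV| .
\]
The claim follows because $|DV|\le1+C|\xi|$.
\end{proof}

The maximum principle now gives the following, for $\varrho\le\varrho_0$:
\begin{equation}
\label{principle}
\begin{gathered}
\text{if $\Phi\le C$ and $L\Phi\ge-C\cF$ on $\Sigma_\varrho$, and $\Phi\le C|\xi|^2$ on $\Lambda\cap\Sigma_\varrho$,}\\
\text{then $\Phi\le C'V$ on $\Sigma_\varrho$,}
\end{gathered}
\end{equation}
where $C'$ depends only on $C$, $\mu$ and $\varrho$.

Let $E_0=-\sigma X_0/|X_0|$. By the gradient bound, after decreasing $\varrho_0$, we have $\ip{E_0}N\ge c$ on $\Sigma_{\varrho_0}$. Put $\mathcal N=N/\ip{E_0}N$, so that $1\le|\mathcal N|\le C$.

\begin{lemma}
\label{hull}
Given $\epsilon>0$ and $\varrho\le\varrho_0$, there is $\varrho'>0$, depending only on $\epsilon$, $\varrho$ and uniform constants, such that $\mathcal N(\Sigma_{\varrho'})$ lies within distance $\epsilon$ of the convex hull of $\mathcal N(\Lambda\cap\Sigma_\varrho)$.
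\end{lemma}

\begin{proof}
Let $q=\ip a{\mathcal N}+\epsilon'|\mathcal N|^2$, where $a$ is a unit vector and $0<\epsilon'<1$. Apply \eqref{quotient}, with $E_0$ in place of $E$, to the components of $\mathcal N$. Since $|\mathcal N_i|\ge|\kappa_i|$,
\[
Lq\ge2\epsilon'Q-C-C\sum f_i|\kappa_i||q_i|\ge-C-k\sum f_iq_i^2
\]
for some $k=k(\epsilon')>0$. Hence $Le^{kq}\ge-C(\epsilon')$, and \eqref{principle} applies to $e^{kq}-\max_{\Lambda\cap\Sigma_\varrho}e^{kq}$. It gives
\[
\ip a{\mathcal N}\le\max_{\Lambda\cap\Sigma_\varrho}\ip a{\mathcal N}+C\epsilon'+C(\epsilon',\varrho)|\xi|
\]
for every $a$. Choose first $\epsilon'$ and then $\varrho'$ small.
\end{proof}

We can now estimate the mixed derivatives.

\begin{lemma}
\label{mixed}
We have $|h(\eta,\tau_\alpha)|\le C$ at $X_0$.
\end{lemma}

\begin{proof}
Let $K_\alpha=\tau_\alpha+S_\alpha\xi$, where $S_\alpha$ is skew and $S_\alpha\tau_\beta=\II(\tau_\alpha,\tau_\beta)$. These Killing fields are tangent to $\Lambda$ up to an error $O(|\xi|^2)$. Put
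\[
b=\ip EN,\qquad Z_\alpha=\ip{K_\alpha}N/b,\qquad Y_\alpha=K_\alpha-Z_\alpha E,\qquad Z=(Z_1,\dots,Z_{n-1}).
\]
We shall choose, in this order, $\epsilon$ small, $\varrho\le\epsilon$ small, $B$ large and $\delta\le\epsilon$ small. Until the last paragraph of the proof, $c$ and $C$ do not depend on these four numbers.

On $\Lambda$ near $X_0$ we have $|\ip{\tau_\alpha}{\mathcal N}|\le C|\xi|$ and, by \eqref{angles}, $\ip E{\mathcal N}\ge\frac34\sin\omega\,|\mathcal N|$. These conditions are convex in $\mathcal N$. By Lemma \ref{hull} we can therefore choose $\varrho$ so that
\[
b\ge\tfrac12\sin\omega,\qquad |Z|\le\epsilon\qquad\text{on }\Sigma_\varrho .
\]
Then $|Y_\alpha-\tau_\alpha|\le C\epsilon$ on $\Sigma_\varrho$, and $|Z|\le C|\xi|^2$ on $\Lambda\cap\Sigma_\varrho$. For a unit vector $a\in\R^{n-1}$, let $\hat Z=Z+\delta a$ and
\[
\Phi=|\hat Z|^2-\delta^2-BV .
\]
For large $B$, we have $\Phi\le0$ on $\Lambda\cap\Sigma_\varrho$ and where $|\xi|=\varrho$. We claim that $\Phi\le0$ on $\Sigma_\varrho$. Suppose not, and compute at a point where $\Phi$ has a positive maximum.

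\emph{Step 1: one principal direction dominates.} The gradient of $\Phi$ vanishes, so by \eqref{quotient}
\begin{equation}
\label{critical}
BV_i=2\hat Z\cdot Z_i,\qquad B|V_i|\le C|\hat Z|(1+|\kappa_i|),
\end{equation}
where $Z_i$ now denotes the derivative of the vector $Z$ along $e_i$. The $n$ numbers $\sum_\alpha\ip{Y_\alpha}{e_i}^2$ are at most $1+C\epsilon$, and their sum is at least $n-1-C\epsilon$. Thus they are all at least $1/4$, except possibly for one index $j$. Consequently $|Z_i|^2\ge\frac18\kappa_i^2-C$ for $i\ne j$. Put $S=\sum_{i\ne j}f_i\kappa_i^2$. From \eqref{quotient} and Lemma \ref{barrier},
\[
0\ge L\Phi+2\sum f_i(\log b)_i\Phi_i\ge\tfrac14S+(B\mu-C)\cF-CB\sum f_i|\kappa_i||V_i| .
\]
By \eqref{critical}, the terms with $i\ne j$ in the last sum contribute at most $C\epsilon(S+\cF)$. Hence $S+B\cF\le CBf_j|\kappa_j||V_j|$. Estimating $|V_j|$ first by $C$ and then by \eqref{critical}, we obtain
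\begin{equation}
\label{two}
S+B\cF\le CBf_j|\kappa_j|,\qquad S+B\cF\le C|\hat Z|f_j\kappa_j^2 .
\end{equation}

\emph{Step 2: an upper bound for the negative curvatures.} Suppose that $\kappa_j\le0$. Then $f_i\le f_j$ whenever $\kappa_i>0$. Since $\sum f_i\kappa_i>0$,
\[
f_j|\kappa_j|\le\sum_{\kappa_i>0}f_i\kappa_i\le(nf_jS)^{1/2}.
\]
So $f_j\kappa_j^2\le nS$, which contradicts \eqref{two} for small $\epsilon$. Therefore $\kappa_j>0$.

Let $s$ be as in Lemma \ref{algebra}. The smallest curvature has $f_i\ge\cF/n$, so $S\ge\cF(s-1)^2/n$ and $S+B\cF\ge\cF(s^2+B)/2n$. The second inequality in \eqref{two} gives $s/\kappa_j\le C|\hat Z|^{1/2}$. The first one, with Lemma \ref{algebra}, then gives
\[
s^2+B\le CB\,\zeta\big(C|\hat Z|^{1/2}\big)\,s .
\]
Since $|\hat Z|\le2\epsilon$ and $s^2+B\ge2s\sqrt B$, it follows that
\begin{equation}
\label{upper}
s\le CB\,\zeta(C\sqrt\epsilon),\qquad 1\le C\sqrt B\,\zeta\big(C|\hat Z|^{1/2}\big).
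\end{equation}
We choose $\delta$, depending on $B$, so small that the second inequality forces $|\hat Z|\ge5\delta$. Then $\hat Z\cdot Z\ge\frac45|\hat Z|^2$.

\emph{Step 3: a large negative curvature.} Let $Y=\sum\hat Z_\alpha Y_\alpha$. This vector is tangent to $\Sigma$, and $|Y|\le2|\hat Z|$. Since $\Phi>0$, we have $|\hat Z|^2\ge B\mu|\xi|^2$. Also $DV=\nu_*+O(|\xi|)$, so $\ip{DV}{K_\alpha}=O(|\xi|)$. The last relation in \eqref{angles} now yields
\[
\ip{DV}Y=\sum\hat Z_\alpha\ip{DV}{K_\alpha}-(\hat Z\cdot Z)\ip{DV}E\ge\big(c-CB^{-1/2}\big)|\hat Z|^2 .
\]
On the other hand, \eqref{critical} and \eqref{quotient} give
\[
B\ip{DV}Y=-\frac2b\,h(Y,Y)+O(|\hat Z|^2).
\]
For large $B$ we conclude that $h(Y,Y)\le-cB|\hat Z|^2$, and so $s\ge cB$. This contradicts the first inequality in \eqref{upper} if $\epsilon$ was chosen small enough. The claim is proved.

All four parameters are now uniform. Since $Z(X_0)=0$ and $\Phi(X_0)=0$, we have $\partial_\eta\Phi(X_0)\le0$. This means that $2\delta\,a\cdot\partial_\eta Z(X_0)\le B$ for every unit vector $a$. Finally, $b\,\partial_\eta Z_\alpha=-h(\eta,\tau_\alpha)+O(1)$ at $X_0$.
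\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Because $H_1>0$, it remains to bound $h(\eta,\eta)$ from above. We follow the method of \cite{Tr}. Consider the set of symmetric matrices of order $n-1$
\[
\mathcal C=\{A:\ F(A\oplus k)>1\text{ for some }k\in\R\}.
\]
It is open and convex, and it is invariant under orthogonal conjugation and under multiplication by numbers $\ge1$. By \eqref{block}, $\II_N/\psi\in\mathcal C$ along $\Lambda$.

It suffices to show that $\II_N/\psi$ stays in a uniform compact subset of $\mathcal C$. Indeed, in that case $F((\II_N-\epsilon I)\oplus k)>\psi$ for uniform $\epsilon,k>0$. By Lemma \ref{mixed},
\[
h\ge(\II_N-\epsilon I)\oplus\big(h(\eta,\eta)-C/\epsilon\big),
\]
so $F(h)=\psi$ forces $h(\eta,\eta)\le k+C/\epsilon$.

We may thus assume that $\partial\mathcal C\ne\emptyset$. Let $m$ be the minimum of $\dist(\II_N/\psi,\partial\mathcal C)$ over $\Lambda$, attained at $X_0$. By \eqref{room}, $\II_{\bar N}/\psi\in\mathcal C$ and $\dist(\II_{\bar N}/\psi,\partial\mathcal C)\ge\bar m$ for a uniform $\bar m>0$. We may assume that $m\le\bar m/2$.

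Fix a smooth orthonormal frame $\tau_\alpha$ on $\Lambda$ near $X_0$. A supporting hyperplane of $\mathcal C$ gives a symmetric matrix $P$ of norm one and a number $a_0$ such that
\[
\tr(PA)-a_0\ge\dist(A,\partial\mathcal C)\quad\text{for }A\in\mathcal C,
\]
with equality at $A=(\II_N/\psi)(X_0)$. By the scaling invariance, $\tr(PA)\ge0$ on $\mathcal C$. Define the normal field $U=\psi^{-1}\sum P_{\alpha\beta}\II(\tau_\alpha,\tau_\beta)$ on $\Lambda$, and extend it near $X_0$ independently of $z$. Then $W=\ip UN-a_0-m$ is nonnegative on $\Lambda$ and vanishes at $X_0$. At $X_0$ we have $\bar N=\cos\theta\,N+\sin\theta\,\eta$ with $0\le\theta<\pi$, and $\ip UN=a_0+m\ge0$. Hence
\[
\sin\theta\,\ip U\eta=\ip U{\bar N}-\cos\theta\,\ip UN\ge\bar m-m,\qquad\text{so}\qquad \ip U\eta\ge\bar m/2 .
\]

Put $N_0=N(X_0)$. By Lemma \ref{mixed}, $|N-N_0|\le C|\xi|$ on $\Lambda$ near $X_0$. By Lemma \ref{hull}, $\ip N{N_0}\ge1/2$ on $\Sigma_\varrho$ for a uniform $\varrho$. There, \eqref{LX} gives
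\[
|LW|\le C(\cF+Q),\qquad L\big(1-\ip N{N_0}\big)\ge Q/2-C .
\]
So \eqref{principle} applies to $\Phi=-W+k(1-\ip N{N_0})$ for a large uniform $k$. Differentiating $\Phi\le C'V$ along $\eta$ at $X_0$, we get $h(\eta,\eta)\ip U\eta\le C$.

Thus $|h(X_0)|\le C$. Since $F(h)=\psi\ge c$, the matrix $h(X_0)$ lies in a uniform compact set of admissible matrices. The continuous map $h\mapsto h|_{T\Lambda}/F(h)$ sends this set to a compact subset of $\mathcal C$. Hence $m\ge c$, as required.
\end{proof}

The passage to a global estimate is as in \cite{CNS4}.

\begin{lemma}
\label{global}
If $v\in C^4(\Omega)\cap C^2(\bar\Omega)$, then $\|v\|_{C^2(\bar\Omega)}\le C$ for a uniform constant $C$.
\end{lemma}

\begin{proof}
Suppose that $\max_i\kappa_i/p$ has an interior maximum, attained for $i=1$. Differentiate the equation twice, and use the concavity of $F$ and Simons' identity. This gives
\[
Lh_{11}\ge\psi h_{11}^2-Qh_{11}-C(1+h_{11}),
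\]
while $Lp\le C-Qp$ by \eqref{Lp}. At the maximum,
\[
0\ge\frac{Lh_{11}}{h_{11}}-\frac{Lp}p\ge\psi h_{11}-C-\frac C{h_{11}},
\]
so $h_{11}\le C$. A boundary maximum is controlled by Theorem \ref{boundary}. Since $H_1>0$, all the curvatures are bounded.
\end{proof}

Because $f=0$ on $\partial\Gamma$, Lemma \ref{global} confines $\kappa$ to a compact subset of $\Gamma$. Equation \eqref{pde} is then uniformly elliptic, and it is concave in $\nabla^2v$. The Evans--Krylov and Schauder theories \cite[Chapters 6 and 17]{GT} provide all higher estimates on $\bar\Omega$.

\section{Proofs of Theorems \ref{main} and \ref{constant}}
\label{section4}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Lemma \ref{comparison}. For $0\le t\le1$, consider \eqref{pde} with right side
\[
\Psi^t(x,v)=(1-t)\,G[\uv](x)+t\,\Psi(x,v).
\]
The function $\uv$ is a solution for $t=0$ and a subsolution for every $t$. Since $\Psi^t_v\ge0$, the linearized Dirichlet problem is invertible, and every admissible solution satisfies $v\ge\uv$. In particular $\Psi^t(x,v)\ge\min\Psi(\cdot,\uv)>0$. Lemma \ref{height} bounds $v$ on $\bar\Omega$ and $\nabla v$ on $\partial\Omega$. Lemmas \ref{gradient} and \ref{global} then give estimates independent of $t$, and the continuity method yields a solution for $t=1$.
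\end{proof}

If $\Psi$ is only of class $C^3$, the same proof gives a solution in $C^{4,\alpha}(\bar\Omega)$, with a corresponding bound. From now on $\sigma=1$. The next lemma reduces the problem without monotonicity to a $C^1$ estimate.

\begin{lemma}
\label{reduction}
Assume \eqref{B}, and let $\bar\rho$ be a strict subsolution for $\psi=\psi(x)$. Put $\psi_t=(\bar\rho/\rho)^t\psi$ for $0\le t\le1$. Suppose that the smooth admissible solutions $v\ge\uv$ of \eqref{problem} with right side $\psi_t$ are bounded in $C^1(\bar\Omega)$, independently of $t$. Then \eqref{problem} has a smooth admissible solution.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $G[\uv]\ge(1+\delta)\bar\rho\psi$. Choose a smooth function $\chi:\R\to(0,1+\delta]$ with $\chi(s)=e^{-s}$ for $s\ge0$. For $u\in C^3(\bar\Omega)$, let $v=\mathcal T_t(u)$ be the admissible solution of
\[
G[v]=\bar\rho\,\psi\,\chi(u-\uv)^{1-t}\ \text{ in }\Omega,\qquad v=\uv\ \text{ on }\partial\Omega .
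\]
It exists by Theorem \ref{main}, and $v\ge\uv$. By the estimates and uniqueness, $\mathcal T$ is a continuous compact map from $C^3(\bar\Omega)\times[0,1]$ to $C^3(\bar\Omega)$. The map $\mathcal T_1$ is constant. A fixed point of $\mathcal T_t$ is smooth and solves $f(\kappa)=\psi_t$. By the hypothesis and Lemma \ref{global}, the fixed points are bounded in $C^3(\bar\Omega)$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a fixed point of $\mathcal T_0$.
\end{proof}

We use an auxiliary function of the type introduced by Payne and Philippin \cite{PP}.

\begin{lemma}
\label{P}
Let $f=H_r^{1/r}$ and $\psi=c\rho^{-t}$, with $0\le t\le1$. Put $g(\rho)=c\rho^{2-t}/(2-t)$. Then $L(g(\rho)-p)\ge0$ on every smooth admissible solution.
\end{lemma}

\begin{proof}
With $H_{n+1}=0$, the Newton--Maclaurin inequalities give
\[
Q=\frac fr\Big(nH_1-(n-r)\frac{H_{r+1}}{H_r}\Big)\ge fH_1\ge\psi^2 .
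\]
Let $m=t|X^\top|^2/\rho^2\in[0,1]$. By \eqref{Lp}, $Lp=\psi(1-m)-Qp$ and
\[
Lg=\psi(\cF-\psi p)-t\psi\rho^{-2}\sum f_i\ip X{e_i}^2\ge\psi(1-m)\cF-\psi^2p .
\]
Hence $L(g-p)\ge\psi(1-m)(\cF-1)+(Q-\psi^2)p\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
(a) We apply Lemma \ref{reduction} with $f=H_r^{1/r}$, $\bar\rho=1$ and $\psi=c$. Let $\rho\le1$ be an admissible solution for $\psi_t=c\rho^{-t}$. By Lemma \ref{P}, $g-p$ attains its maximum at a point $X_0\in\partial\Omega$. Let $\mathbf n$ be the inner normal of $\partial\Omega$ in $\Sph^n$. For some $\theta\in[0,\pi/2)$ we have, at $X_0$,
\[
N=-\cos\theta\,X_0-\sin\theta\,\mathbf n,\qquad X^\top=-\sin\theta\,\eta,\qquad p=\cos\theta .
\]
We claim that $p(X_0)\ge c$. This is clear if $\theta=0$. Otherwise,
\[
0\ge\partial_\eta(g-p)=\sin\theta\,\big(h(\eta,\eta)-c\big)
\]
gives $h(\eta,\eta)\le c$. By mean convexity,
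\[
nc\le nH_1=(n-1)\cos\theta-\sin\theta\sum\kappa'_\alpha+h(\eta,\eta)\le(n-1)p(X_0)+c,
\]
which proves the claim. On all of $\Sigma$ we now have, by the weighted arithmetic--geometric mean inequality,
\[
p\ge c+g(\rho)-g(1)=c\,\frac{1-t+\rho^{2-t}}{2-t}\ge c\rho .
\]
Thus $w\le1/c$. As $v=0$ on $\partial\Omega$, this is the required $C^1$ bound.

(b) The given graph $\bar\rho$ is a strict subsolution when $\psi$ is small. Let $v\ge\uv$ be an admissible solution for $\psi_t$. Then $v\le\uv+Md$, with $M$ independent of $\psi$ and $t$. In the first case this is Lemma \ref{height}. In the second case, Serrin's theorem \cite{Se} provides a smooth minimal radial graph $\hat v$ with the same boundary values. Since $\tr A[v]>0=\tr A[\hat v]$, we have $v\le\hat v$.

Hence $\rho_0\le\rho\le\rho_1$ in $\Omega$ and $p\ge p_0$ on $\partial\Omega$, with positive constants independent of $\psi$ and $t$. Let $k=p_0/\rho_1^2$. By \eqref{Lp},
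\[
L(k\rho^2/2-p)\ge k-C\|\psi\|_{C^1}>0
\]
when $\|\psi\|_{C^1}$ is small. The maximum principle gives $p\ge p_0/2$ in $\Omega$, and Lemma \ref{reduction} applies.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
\label{section5}

\begin{proof}[Proof of part (a)]
We use a barrier with infinite slope, as in \cite{Se}. For $\psi=c/\rho$ the equation is $G[v]=c$. Suppose that $(-\kappa',0)\in\Gamma$ at $x_0\in\partial\Omega$. Let $\vartheta=\dist(\cdot,x_0)$, and consider $u=k\sqrt d$ on $\Omega'=\Omega\cap\{\vartheta<a\}$. With primes on $u$ denoting derivatives in $d$, the eigenvalues of $A[u]$ are
\[
w^{-1}\big(1-u'\kappa^d_\alpha\big)\quad(\alpha<n),\qquad w^{-1}+w^{-3}u'',
\]
where $\kappa^d_\alpha$ are the curvatures of the level sets of $d$. We have $u'\ge k/(2\sqrt a)$ and $|u''|/(u')^3=2/k^2$. For small $a$ and large $k$, these eigenvalues are therefore uniformly close to $(-\kappa'(x_0),0)$. So $u$ is admissible and $G[u]\ge c_1>0$ in $\Omega'$.

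Let $\uv=\frac12\log(\cos^2\vartheta+m^2\sin^2\vartheta)$, whose graph lies on an ellipsoid. Take $m\ge1$ so large that $\uv\ge k\sqrt a$ where $\vartheta=a$. Let $\phi=e^{-\uv}|_{\partial\Omega}$ and $0<c<\min\{c_1,\min G[\uv]\}$. By Lemma \ref{comparison}, an admissible solution satisfies $v\ge\uv\ge0$. Then $v\ge u$ on $\partial\Omega'$, and by the same lemma $v\ge k\sqrt d$ in $\Omega'$. Since $v(x_0)=0$, the function $v$ is not Lipschitz at $x_0$.
\end{proof}

\begin{proof}[Proof of part (b)]
The boundary will be planar and close to the tip of a thin cone. A solution rises from the plane at a superlinear rate near the tip, and so it cannot be star-shaped with respect to the tip.

Write $X=(\mathbf x,z)$, with $\mathbf x=(s,y)\in\R\times\R^{n-1}$. For $0<\beta\le1/16$ and $0<\epsilon<\beta/16$, let
\begin{gather*}
\mathcal K=\big\{0\le s\le1,\ (|y|^2+z^2)^{1/2}\le\beta s(1-s)\big\},\\
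\Pi=\mathcal K\cap\{z=\epsilon\},\qquad \bar\Sigma=\partial\mathcal K\cap\{z\ge\epsilon\}.
\end{gather*}
The convex body $\mathcal K$ has a tip at the origin and lies in $\{\rho\le1\}$. Away from the two tips, its boundary is smooth with positive principal curvatures. Let $\bar\Omega$ be the radial projection of $\Pi$. Then $\Omega$ is smooth and strictly convex, and $\bar\Omega$ lies in a cap of radius $\beta$. The hypersurface $\bar\Sigma$ is a smooth radial graph over $\bar\Omega$ with boundary $\Lambda=\partial\Pi$. It determines $\phi$.

Since $r<n$, we have $(0,1,\dots,1)\in\Gamma_r$. Put $c_1=f(0,1,\dots,1)>0$. The $n-1$ rotational curvatures of $\bar\Sigma$ are at least $1/(2\beta s)\ge1/\rho$. Hence $f(\kappa)\ge c_1\rho^{-t}$ on $\bar\Sigma$, and $\bar\Sigma$ is a strict subsolution for any $0<c<\min\{c_1,1/4\}$. We fix such a $c$.

On $\{0<s\le1,\ |y|\le\beta s\}$, consider
\[
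W=\beta^2s^{2-t}-s^{-t}|y|^2\ge0 .
\]
We have $DW=O(\beta)$ and $-D^2W=s^{-t}\big(\diag(0,2,\dots,2)+O(\beta)\big)$. We fix $\beta$ so small that the graph of $W$ is admissible for the downward normal, with $f(\kappa)\ge c_1s^{-t}$. Put
\[
\mathbf x_0=(1/2,0),\qquad \ell=\beta/8,\qquad z_0=c\ell^2/2 .
\]
The disc $\{|\mathbf x-\mathbf x_0|\le\ell,\ z=\epsilon\}$ lies in the relative interior of $\Pi$. Finally, choose $\lambda\in(0,1)$ with $\lambda^{1-t}\le z_0/2$, and then $\epsilon<\lambda z_0/2$.

Suppose that a radial graph $\Sigma$, with $\rho\in C^\infty(\Omega)\cap C^0(\bar\Omega)$, has boundary $\Lambda$ and satisfies $H_r=(c\rho^{-t})^r$.

\emph{Step 1: $\Sigma$ lies on one side of $\Pi$.} Since $z>0$ on $\Sigma$, the normal $N$ points downward at every critical point of $z$. At an interior maximum of $z$ all $\kappa_i\ge0$, so $\kappa\in\Gamma_r$. At an interior minimum all $\kappa_i\le0$, so $r$ is even and $\kappa\in-\Gamma_r$. The cones $\pm\Gamma_r$ are distinct connected components of $\{H_r\ne0\}$, and $\Omega$ is connected. So one of the following holds in the interior of $\Sigma$:
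\[
\text{(i)}\ \ z>\epsilon\text{ and }\kappa\in\Gamma_r;\qquad\qquad \text{(ii)}\ \ z<\epsilon\text{ and }-\kappa\in\Gamma_r .
\]

\emph{Step 2: $\rho\le1$.} In case (ii) this is clear, as $\Sigma$ lies between the origin and $\Pi$. In case (i), Lemma \ref{P} and $p>0$ give $g(\rho)-p\le g(1)$. Suppose that $M=\max\rho>1$. At the maximum point all $\kappa_i\ge1/M$, so $cM^{1-t}\ge1$ and $M\ge4$. Where $\rho\ge M/2$ we then have
\[
p\ge g(\rho)/2\ge c\rho^{2-t}/4\ge\rho/8,
\]
and hence $|\nabla\log\rho|\le8$. The maximum point is within distance $\beta$ of $\partial\Omega$, where $\rho\le1\le M/2$. Thus $\log2\le8\beta\le1/2$, which is false.

\emph{Step 3: a lower bound for the height.} Let $\mathcal D$ be the compact region bounded by $\Sigma$ and $\Pi$. In both cases, the mean curvature $H_1$ of $\Sigma$ for the normal pointing into $\mathcal D$ is at least $c\rho^{-t}\ge c$. On the side of $\Pi$ where $\mathcal D$ lies, consider the paraboloids
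\[
|z-\epsilon|=k\big(\ell^2-|\mathbf x-\mathbf x_0|^2\big),\qquad |\mathbf x-\mathbf x_0|\le\ell .
\]
They lie in $\mathcal D$ for small $k>0$, and their principal curvatures are at most $2k$. So they cannot have a first contact with $\Sigma$ while $k<c/2$. Therefore $\mathcal D$ contains $(\mathbf x_0,\epsilon+z_0)$ in case (i), and $(\mathbf x_0,\epsilon-z_0)$ in case (ii). The latter is impossible, because $z>0$ on $\mathcal D$ and $\epsilon<z_0$. So we are in case (i).

\emph{Step 4: an upper bound for the height.} We claim that $z\le\epsilon+W$ on $\Sigma$. This holds on $\Lambda$. If it fails somewhere, a vertical translate of the graph of $W$ touches $\Sigma$ from above at an interior point. If $N$ points downward there, then $f(\kappa)\ge c_1s^{-t}>c\rho^{-t}$. If $N$ points upward, then $H_1<0$. Both are impossible. The inequality $z\le\epsilon+W$ extends to $\mathcal D$, because an upward vertical ray from a point of $\mathcal D$ meets $\Sigma$.

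Since $\Sigma$ is a radial graph and $\lambda(\epsilon+z_0)>\epsilon$, the point $\lambda(\mathbf x_0,\epsilon+z_0)$ belongs to $\mathcal D$. Consequently
\[
\lambda z_0\le\epsilon+W(\lambda\mathbf x_0)\le\epsilon+\lambda^{2-t}<\lambda z_0 .
\]
This contradiction completes the proof.
\end{proof}

\end{document}
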